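# Ridges between disclinations: a short proof by Legendre duality, and the sharp scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladbach and Olbermann proved that a Föppl–von Kármán sheet with several disclinations and convex out-of-plane displacement has minimal energy between $c\,h^{4/3}(\log\frac1h)^{-1/2}$ and $C h^{4/3}$. We give a short proof of both bounds. For the lower bound we apply the weak form of the Hessian determinant twice, once to the displacement and once to its Legendre transform. For the upper bound we replace each vertex by a small ball and take a convex hull. The proof gives the exponent $-1/3$ in place of $-1/2$. In a separate final section we show that $-1/3$ is sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded, open and convex, with $C^{1,1}$ boundary. Let $\bar\mu=\sum_{i=1}^N\sigma_i\delta_{a_i}$, with distinct $a_i\in\Omega$ and $\sigma_i>0$. For a convex function $v$, write $\partial v$ for its subdifferential and $\mu_v(A)=|\partial v(A)|$ for its Monge–Ampère measure. Let $v_0\in C(\overline\Omega)$ be the convex solution of
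$$\mu_{v_0}=\bar\mu\ \text{ in }\Omega,\qquad v_0=0\ \text{ on }\partial\Omega. \tag{1}$$
Call $v$ *admissible* if it is convex, belongs to $W^{2,2}(\Omega)$ and vanishes on $\partial\Omega$. Let $\mathcal E(h)$ be the infimum of
$$E_h(u,v)=\int_\Omega|\nabla u+\nabla u^T+\nabla v\otimes\nabla v-\nabla v_0\otimes\nabla v_0|^2+h^2|\nabla^2v|^2\,dx$$
over $u\in W^{1,2}(\Omega;\mathbb R^2)$ and admissible $v$. Throughout, $\Lambda=\log(1/h)$, and $c,C>0$ depend only on $\Omega$ and $\bar\mu$.

### The known result

The main theorem of Gladbach and Olbermann [GO, Theorem 1.1] states that, for small $h$,
$$c\,h^{4/3}\Lambda^{-1/2}\le\mathcal E(h)\le C h^{4/3}.$$
I know of no other proof and of no later improvement.

The lower bound requires $N\ge2$. This is tacit in [GO], where the proof selects a ridge between two vertices. For $N=1$ the function $v_0$ is a cone, and rounding its tip at scale $h$ gives $\mathcal E(h)\le Ch^2\Lambda$.

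### What is new

Sections 2–4 give a complete and short proof of the following statement, which contains the theorem of [GO].

**Theorem 1.** *Let $N\ge2$. There is $h_0=h_0(\Omega,\bar\mu)>0$ such that, for $0<h<h_0$,*
$$c\,h^{4/3}\Lambda^{-1/3}\le\mathcal E(h)\le C h^{4/3}.$$

The lower bound in [GO] rests on five ingredients:

- a new monotonicity theorem for Monge–Ampère measures (§2.1 there);
- a structure theorem for $v_0$ (§2.2);
- quantitative stability estimates for (1) (§4.1);
- pointwise estimates near the vertices (§4.2);
- a barrier argument that carries these estimates to the ridge (§4.3).

We replace the second by a short formula for the Legendre transform $v_0^*$, and the third by compactness. The other three are replaced by the following observation.

Suppose a ridge joins $-a$ to $a$. Near the slopes of that ridge, $\nabla v_0^*$ takes only the values $\pm a$, so $\nabla v_0^*\otimes\nabla v_0^*$ is constant. For a competitor $v$, the area of the rounded ridge is an integral of $\det\nabla^2v^*$, and this determinant is a linear differential expression in $\nabla v^*\otimes\nabla v^*$. So the area is small, and Cauchy–Schwarz shows that the bending energy is large.

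Our upper bound is a single convex hull, and needs no ridge profiles or gluing.

The gain from $-1/2$ to $-1/3$ comes only from balancing the two energy terms at the end. Section 5, which is not needed for Theorem 1, shows that no further gain is possible.

**Theorem 2.** *For small $h$, $\mathcal E(h)\le C h^{4/3}\Lambda^{-1/3}$. Hence, for $N\ge2$, the minimal energy has exactly the order $h^{4/3}(\log\frac1h)^{-1/3}$.*

### Credit

Controlling curvature by the membrane energy through identity (3) below is the method of [O] and [GO]. Lemma 4 is [GO, Lemma 3.1], where the equality is credited to I. Tobasco; we include its short proof. The boundary cutoff and the regularised distance used as test functions in Section 3 also come from [GO].

Studying point masses through the Legendre transform is classical; see [M] for a recent use. Touching from above is the usual way to prove regularity of convex envelopes, as in [KK]. The adjustment of cell areas in Section 5 follows the variational idea of [AHA].

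## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm. We use three textbook facts [F, Proposition 2.6, Theorems 2.8 and 2.13].

- **Weak continuity.** If convex functions $w_k$ converge locally uniformly to $w$, then $\int\phi\,d\mu_{w_k}\to\int\phi\,d\mu_w$ for all $\phi\in C_c$.
- **Alexandrov's estimate.** If $U\subset\mathbb R^2$ is bounded, open and convex, and $w\in C(\overline U)$ is convex and vanishes on $\partial U$, then $|w(x)|^2\le C\operatorname{diam}(U)\operatorname{dist}(x,\partial U)\,\mu_w(U)$.
- **Uniqueness.** Problem (1) has exactly one convex solution in $C(\overline\Omega)$.

For convex $v\in C(\overline\Omega)$, let $v^*(p)=\max_{x\in\overline\Omega}(p\cdot x-v(x))$. The set of maximisers is $\partial v^*(p)$. A point $x\in\Omega$ belongs to it exactly when $p\in\partial v(x)$. Since $v^*$ is differentiable almost everywhere,
$$\int\phi\,d\mu_v=\int_{\mathbb R^2}\phi(\nabla v^*(p))\,dp\qquad\text{for }\phi\in C_c(\Omega). \tag{2}$$

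For smooth $w$ we have
$$2\det\nabla^2w=2\partial_{12}(\partial_1w\,\partial_2w)-\partial_{22}\big((\partial_1w)^2\big)-\partial_{11}\big((\partial_2w)^2\big).$$
By mollification and weak continuity, every convex $w$ therefore satisfies
$$\int\phi\,d\mu_w=-\frac12\int\operatorname{cof}\nabla^2\phi:(\nabla w\otimes\nabla w)\qquad\text{for }\phi\in C_c^\infty. \tag{3}$$

### The Legendre transform of $v_0$

Since $v_0$ is convex and not identically zero, $v_0<0$ in $\Omega$. Put
$$\ell_0(p)=\max_{z\in\partial\Omega}p\cdot z,\qquad \ell_i(p)=p\cdot a_i-v_0(a_i)\quad(1\le i\le N).$$
For $i\geq 1$, the *cell* $P_i=\partial v_0(a_i)=\{\ell_i=v_0^*\}$ is compact and convex, with area $\sigma_i$. As the $a_i$ are interior points, we can fix $M\geq1$ such that
$$\ell_0(p)-\ell_i(p)\ge c|p|\qquad\text{for }|p|\ge M,\ i\ge1. \tag{4}$$
Let $B_M=\{|p|\le M\}$.

**Lemma 3.**

(a) *We have $v_0^*=\max(\ell_0,\dots,\ell_N)$, and $v_0$ is Lipschitz.*

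(b) *If $N\ge2$, there is a point $p_0$ at which this maximum is attained by exactly two indices, both nonzero.*

*Proof.* (a) The set $\partial v_0(\Omega\setminus\{a_1,\dots,a_N\})$ is null. For $p$ outside it, all maximisers of $p\cdot x-v_0(x)$ lie in $\partial\Omega\cup\{a_1,\dots,a_N\}$. So the formula holds almost everywhere, and by continuity everywhere. For $|p|>M$ it gives $\partial v_0^*(p)=\partial\ell_0(p)\subset\partial\Omega$. Hence $|\nabla v_0|\le M$.

(b) The set $D=\bigcup_{i\ge1}\{\ell_i>\ell_0\}$ is a union of open convex sets containing $0$, so it is open and connected. It is covered by the cells. It contains the interior of each $P_i$, because $\ell_i-\ell_0$ is concave, nonnegative on $P_i$ and positive at $0$.

Three distinct cells share at most one point. Otherwise their affine functions would agree on a line. One would then be a proper convex combination of the other two, and its cell would have zero area.

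Remove these finitely many triple points from $D$. What remains is connected and is covered by the $N\ge2$ closed cells, each of which meets it. So two cells intersect there. ∎

### Eliminating $u$

For convex $v\in W^{2,2}(\Omega)$, define
$$\delta(v)=\sup\Big\{\int\phi\,d(\mu_v-\bar\mu):\ \phi\in C_c^\infty(\Omega),\ \|\nabla^2\phi\|\le1\Big\}.$$

**Lemma 4.** $\ \inf_uE_h(u,v)=4\delta(v)^2+h^2\|\nabla^2v\|^2$.

*Proof.* Let $m=\nabla v\otimes\nabla v-\nabla v_0\otimes\nabla v_0\in L^2$. By Hilbert space duality, $\inf_u\|\nabla u+\nabla u^T+m\|$ is the supremum of $\int m:S$ over symmetric fields $S$ with $\|S\|\le1$ that are orthogonal to every $\nabla u$.

Orthogonality says that $S$, extended by zero, is divergence free on $\mathbb R^2$. Two applications of Poincaré's lemma give $S=\operatorname{cof}\nabla^2\phi$, where $\phi\in W^{2,2}_{\rm loc}(\mathbb R^2)$ is affine on the connected set $\mathbb R^2\setminus\overline\Omega$. After subtracting that affine function, $\phi\in W_0^{2,2}(\Omega)$. Conversely, every $\phi\in W_0^{2,2}(\Omega)$ gives an orthogonal field $S$, with $\|S\|=\|\nabla^2\phi\|$. By density and (3), the supremum is $2\delta(v)$. ∎

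## 3. The lower bound in Theorem 1

Suppose that the lower bound fails. By Lemma 4, along a sequence $h\to0$ there are admissible $v_h$ with
$$\delta(v_h)=o(h^{2/3}\Lambda^{-1/6}),\qquad\|\nabla^2v_h\|^2=o(h^{-2/3}\Lambda^{-1/3}). \tag{5}$$

**Step 1: $v_h\to v_0$ uniformly.** Since $v_h$ vanishes on $\partial\Omega$, Sobolev embedding gives
$$\|v_h\|_{C^{0,7/8}}\le C\|\nabla^2v_h\|\le Ch^{-1/3}.$$
Within distance $r=h^{4/9}$ of $\partial\Omega$ we therefore have $|v_h|\le\tau:=Ch^{1/18}$.

Take a cutoff $\theta\in C_c^\infty(\Omega;[0,1])$ that equals $1$ outside this boundary strip, with $|\nabla^2\theta|\le Cr^{-2}$. The strip has area at most $Cr$, so $\|\nabla^2\theta\|\le Cr^{-3/2}=Ch^{-2/3}$. The convex set $U=\{v_h<-\tau\}$ thus satisfies
$$\mu_{v_h}(U)\le\int\theta\,d\mu_{v_h}\le\bar\mu(\Omega)+Ch^{-2/3}\delta(v_h)\le C.$$
Alexandrov's estimate for $v_h+\tau$ on $U$ yields
$$|v_h(x)|\le\tau+C\operatorname{dist}(x,\partial\Omega)^{1/2}\qquad\text{in }\Omega.$$
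By convexity and this bound, every subsequence has a further subsequence converging uniformly to a convex function that vanishes on $\partial\Omega$. The limit has Monge–Ampère measure $\bar\mu$, by weak continuity and $\delta(v_h)\to0$. By uniqueness it is $v_0$.

**Step 2: localisation.** The boundary condition is no longer needed. By dilating, mollifying and adding a small multiple of $|x|^2$, we can approximate $v_h$ in $W^{2,2}(\Omega)$ by smooth functions with positive definite Hessian. The approximation also converges uniformly and in $W^{1,4}$, so $\delta$ converges by (3). We may thus assume that $v_h$ is smooth with $\nabla^2v_h>0$, keeping (5) and the uniform convergence to $v_0$.

Take $p_0$ from Lemma 3(b). Relabel and translate so that its two indices are $1,2$ and $a_1=-a_2=a$. Fix a closed disc $B$ centred at $p_0$ such that $v_0^*=\max(\ell_1,\ell_2)$ in a neighbourhood of $B$. Then
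$$\partial v_0^*(B)=\partial v_0^*(p_0)=[-a,a].$$
This segment contains no $a_k$ with $k\ge3$, because $p_0\notin P_k$. Fix a nonnegative $\chi\in C_c^\infty(\Omega)$ that vanishes at these $a_k$ and equals $1$ on an open neighbourhood $W$ of $[-a,a]$.

Put $f_h=v_h^*$. Then $f_h\to v_0^*$ uniformly. Limits of maximisers are maximisers, so $\partial f_h(B)\subset W$ for small $h$. On $B$, therefore, $f_h$ is smooth and $x=\nabla f_h(p)$ is the inverse of $p=\nabla v_h(x)$. The two Hessians are inverse $2\times2$ matrices, so
$$dx=\det\nabla^2f_h\,dp,\qquad\Delta v_h\,dx=\Delta f_h\,dp. \tag{6}$$
Fix $\zeta\in C_c^\infty(\operatorname{int}B;[0,1])$ with $\zeta(p_0)=1$.

**Step 3: the slope turns by a fixed amount across the ridge.** By (6),
$$\int_\Omega\zeta(\nabla v_h)\,\Delta v_h\,dx=\int f_h\,\Delta\zeta\,dp\ \longrightarrow\ \int v_0^*\,\Delta\zeta\,dp=2|a|\int_{\{\ell_1=\ell_2\}}\zeta\,d\mathcal H^1>0.$$
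For small $h$, Cauchy–Schwarz gives
$$c\le\|\nabla^2v_h\|^2\int_\Omega\zeta(\nabla v_h)\,dx. \tag{7}$$

**Step 4: the ridge has small area.** Apply (6), and then (3) to $f_h$. Since $\int\nabla^2\zeta=0$, we may subtract a constant matrix:
$$\int_\Omega\zeta(\nabla v_h)\,dx=\int\zeta\det\nabla^2f_h\,dp=-\frac12\int\operatorname{cof}\nabla^2\zeta:(\nabla f_h\otimes\nabla f_h-a\otimes a)\,dp. \tag{8}$$
The matrix $x\otimes x-a\otimes a$ is the symmetric part of $(x-a)\otimes(x+a)$. For $x\in W$ its norm is therefore at most
$$\phi(x):=\chi(x)\sqrt{|x-a|^2+h^2}\,\sqrt{|x+a|^2+h^2}.$$
We have $\int\phi\,d\bar\mu\le Ch$. Also $|\nabla^2\phi(x)|\le C/(h+\operatorname{dist}(x,\{\pm a\}))$, so $\|\nabla^2\phi\|\le C\Lambda^{1/2}$. By (8) and (2),
$$\int_\Omega\zeta(\nabla v_h)\,dx\le C\int_B\phi(\nabla f_h)\,dp\le C\int\phi\,d\mu_{v_h}\le C\big(h+\Lambda^{1/2}\delta(v_h)\big).$$

Together with (7), this gives
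$$c\le\|\nabla^2v_h\|^2\big(h+\Lambda^{1/2}\delta(v_h)\big).$$
By (5) the right side tends to $0$, a contradiction. ∎

## 4. The upper bound in Theorem 1

For compact $K\subset\mathbb R^2\times\mathbb R$, call $p\mapsto\max_{(y,t)\in K}(p\cdot y-t)$ its *support function*. The ball with centre $(y,t)$ and radius $r$ has support function $p\cdot y-t+r\omega(p)$, where $\omega(p)=\sqrt{1+|p|^2}$.

**Lemma 5.** *Fix a compact convex set $Z\subset\Omega\times(-\infty,0)$. Let $K\subset Z$ be a nonempty compact union of closed balls of radius at least $r\in(0,1]$. Let $v:\overline\Omega\to\mathbb R$ be the function whose graph is the lower boundary of*
$$H=\operatorname{conv}\big(K\cup(\overline\Omega\times\{0\})\big).$$
*Then $v$ is admissible, and $v^*$ is the maximum of $\ell_0$ and the support function of $K$. For every convex open $U\subset\Omega$,*
$$\int_U|\nabla^2v|^2\le \frac{C(\Omega,Z)}{r}\,\mathcal H^1(\partial U).$$

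*Proof.* Convexity and the formula for $v^*$ are immediate. For $x\in\overline\Omega$, write
$$(x,v(x))=\lambda(y,t)+(1-\lambda)(z,0),\qquad(y,t)\in\operatorname{conv}K,\quad z\in\overline\Omega,\quad\lambda\in[0,1].$$
Then $\operatorname{dist}(x,\partial\Omega)\ge\lambda\operatorname{dist}(y,\partial\Omega)\ge c\lambda$, so $-C\operatorname{dist}(x,\partial\Omega)\le v(x)\le0$. At an interior point, every $p\in\partial v(x)$ satisfies $v(x)+|p|\operatorname{dist}(x,\partial\Omega)\le0$. Thus $v$ vanishes on $\partial\Omega$ and is $C$-Lipschitz.

We claim that at each $x\in\Omega$, $v$ is locally touched from above by a $C^{1,1}$ function with Hessian at most $C/r$.

*Case $\lambda\ge\frac12$.* The set $\operatorname{conv}K$ is a union of balls of radius $r$. Hence $(x,v(x))$ lies in a ball of radius $\lambda r$ contained in $H$. This ball is tangent there to a supporting plane of $v$, whose slope is at most $C$. Its lower hemisphere is the required graph.

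*Case $\lambda<\frac12$.* The cone with apex $(y,t)$ and base $\overline\Omega\times\{0\}$ lies in $H$ and contains $(x,v(x))$. So its lower boundary touches $v$ from above at $x$. That boundary is the graph of $t(1-\gamma)$, where $\gamma$ is one-homogeneous about $y$ and equals $1$ on $\partial\Omega$. In polar coordinates about $y$, the curve $\partial\Omega$ is a $C^{1,1}$ graph, uniformly for $(y,t)\in Z$. Hence $|\nabla^2\gamma|\le C/|\cdot-y|$. Finally, $\gamma(x)=1-\lambda>\frac12$ gives $|x-y|\ge c$. The claim follows.

By the claim, $v-C|x|^2/r$ is locally touched from above by an affine function at every point, so it is concave. Thus $0\le\nabla^2v\le (C/r)\,\mathrm{Id}$ and $v\in W^{2,\infty}(\Omega)$. Now $|\nabla^2v|^2\le(C/r)\Delta v$, and $\int_U\Delta v\le C\mathcal H^1(\partial U)$ by the divergence theorem. ∎

**The competitor.** For $i\geq1$, let $b_i$ be the mean of $\nabla\omega$ over $P_i$, and put $\omega_i(p)=\omega(p)-b_i\cdot p$. Since $|b_i|<1$,
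$$\omega_i>0,\qquad|\nabla\omega_i|<2,\qquad\int_{P_i}\nabla\omega_i\,dp=0. \tag{9}$$
For small $\varepsilon$, apply Lemma 5 to the $N$ balls of radius $\varepsilon$ with centres $(a_i-\varepsilon b_i,\,v_0(a_i))$. We obtain an admissible $v$ with $\|\nabla^2v\|^2\le C/\varepsilon$ and
$$v^*=\max(g_0,\dots,g_N),\qquad g_0=\ell_0,\quad g_i=\ell_i+\varepsilon\omega_i.$$

**Its membrane energy.** For distinct $i,j\ge1$, the function $\ell_i-\ell_j$ has derivative at least $c$ in the direction $a_i-a_j$. The function $\ell_0-\ell_i$ has radial derivative at least $c$. Hence
$$|\{p\in B_M:|\ell_i-\ell_j|\le\tau\}|\le C\tau\qquad(0\le i<j\le N,\ \tau>0). \tag{10}$$
By (4) and (10), outside a set of area $C\varepsilon$ the same single index maximises both $g_j$ and $\ell_j$. Let $\phi\in C_c^\infty(\Omega)$ with $\|\nabla^2\phi\|\le1$, so that $|\phi|\le C$. Since $\nabla\ell_0\in\partial\Omega$ almost everywhere, (2) gives
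$$\int\phi\,d(\mu_v-\bar\mu)=\sum_{i=1}^N\int_{P_i}\big[\phi(a_i+\varepsilon\nabla\omega_i)-\phi(a_i)\big]\,dp+O(\varepsilon).$$
By (9), the $i$-th integral vanishes if $\phi$ is replaced by an affine function. By the scaled Sobolev–Poincaré inequality, $\phi$ is uniformly within $C\varepsilon$ of an affine function on the disc $B(a_i,2\varepsilon)$. Therefore $\delta(v)\le C\varepsilon$.

Lemma 4 now gives $\mathcal E(h)\le C(\varepsilon^2+h^2/\varepsilon)$. Taking $\varepsilon=h^{2/3}$ completes the proof of Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

We again use a convex hull of balls, but now their radii grow logarithmically with the distance from the vertices. Write $A\simeq B$ for $cB\le A\le CB$. For small $\eta>0$, set
$$L=\log\frac1\eta,\qquad I=[3\eta,\tfrac12],\qquad\rho(s)=\eta\log\frac s\eta,\qquad\varepsilon=\rho(\tfrac12)\simeq\eta L.$$
On $I$ we have $\eta\le\rho(s)\le s$. We also have $\rho(s)\ge2s\varepsilon$, because $\rho(s)/s$ decreases on $I$.

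We shall construct an admissible $v$ with
$$\|\nabla^2v\|^2\le\frac C{\eta L},\qquad\delta(v)^2\le C\eta^2L. \tag{11}$$
Theorem 2 then follows from Lemma 4 with $\eta=(h/\Lambda)^{2/3}$.

**Step 1: cells of exactly the right area.** Fix $\kappa>\max_i\max_{B_M}\omega_i$. For $t$ in the cube $[-N\kappa\varepsilon,N\kappa\varepsilon]^N$, put $g_0=\ell_0$ and, for $i\ge1$,
$$g_i=\ell_i+\varepsilon\omega_i+t_i,\qquad q_i=g_i-\max_{0\le j\le N,\ j\ne i}g_j,\qquad Q_i=\{q_i\ge0\}\subset B_M.$$
The derivative bounds behind (10) also hold for the $g_j$ when $\varepsilon$ is small. Thus
$$|\{0\le q_i\le\tau\}|\le C\tau\quad(\tau>0),\qquad|Q_i\,\triangle\,P_i|\le C\varepsilon. \tag{12}$$

Choose $t$ to minimise, over the cube,
$$\Phi(t)=\int_{B_M}\max_jg_j\,dp-\sum_i\sigma_it_i.$$
Ties between the $g_j$ occur on null sets, so $\Phi$ is $C^1$ with $\partial_i\Phi=|Q_i|-\sigma_i$. We claim that the minimiser is interior. Put $t_0=0$.

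Suppose some $t_i=N\kappa\varepsilon$. Then the nonnegative numbers among $t_0,\dots,t_N$ have a gap of length at least $\kappa\varepsilon$. Let $J$ be the set of indices above the gap. For $i\in J$ and $j\notin J$ we have $g_i-g_j>\ell_i-\ell_j$ on $B_M$. So the compact set $\bigcup_JP_i$ lies in the interior of $\bigcup_JQ_i$, and $\sum_J\partial_i\Phi>0$. Lowering all $t_i$ with $i\in J$ then decreases $\Phi$, a contradiction.

If some $t_i=-N\kappa\varepsilon$, take $J$ below a gap among the nonpositive numbers. The same argument, with $P_i$ and $Q_i$ exchanged, shows that raising these $t_i$ decreases $\Phi$.

Hence the minimiser is interior, and $|Q_i|=\sigma_i$ for all $i\geq1$.

**Step 2: the competitor.** For $i\ge1$, $j\in\{0,\dots,N\}\setminus\{i\}$ and $s\in I$, put
$$g_{ijs}=(1-s)g_i+sg_j-(\varepsilon-\rho(s))\,\omega_i.$$
For $j\ge1$, this is the support function of a ball of radius $\rho(s)$. For $j=0$, it is the support function of a union of balls of radius $\rho(s)-s\varepsilon\ge\rho(s)/2$. Since $s\le\frac12$, all these balls lie in a fixed compact convex subset of $\Omega\times(-\infty,0)$. Lemma 5, with $r=\eta/2$, gives an admissible $v$ with
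$$v^*=\max\big(\ell_0,\ \max_{i,j,s}g_{ijs}\big).$$

Outside $\bigcup_iQ_i$ we have $v^*=\ell_0$. On $Q_i$ we have $\max_jg_{i,j,1/2}=g_i-q_i/2$, and this dominates $\ell_0$ and every $g_{kjs}$ with $k\ne i$. Therefore
$$v^*=\ell_i+t_i+\beta_i\ \text{ on }Q_i,\qquad\beta_i=\max_{s\in I}\big(\rho(s)\,\omega_i-s\,q_i\big). \tag{13}$$
The maximising $s$ is the point of $I$ nearest to $\eta\omega_i/q_i$, and is $\frac12$ if $q_i=0$. On $Q_i$ we have $\omega_i\simeq1$ and $0\le q_i\le C$, so
$$s\simeq\frac\eta{q_i+\eta}. \tag{14}$$
Almost everywhere, $\nabla\beta_i=\rho(s)\nabla\omega_i-s\nabla q_i$ for this $s$. Since $\rho(s)\le s$, we obtain
$$\beta_i=\eta\,\omega_i\log\frac1{q_i+\eta}+O(\eta),\qquad|\nabla\beta_i|\le\frac{C\eta}{q_i+\eta}. \tag{15}$$

**Step 3: bending.** Construct $\tilde v$ in the same way, using only $s\in[\sqrt\eta,\frac12]$. Its balls have radius at least $\eta L/4$, so $\|\nabla^2\tilde v\|^2\le C/(\eta L)$ by Lemma 5.

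Formula (13) holds for $\tilde v^*$ with the smaller interval. By (14), $\tilde v^*=v^*$ outside the closed sets $G_i=\{q_i\ge c\sqrt\eta\}$, for a suitably small $c$. By (15), $\partial v^*(G_i)\subset B(a_i,C\sqrt\eta)$.

If $x\in\Omega$ lies outside these discs, then $p=\nabla v(x)$ lies in no $G_i$. Hence $x\in\partial v^*(p)=\partial\tilde v^*(p)$, and $v(x)=p\cdot x-v^*(p)=\tilde v(x)$. Applying Lemma 5 to $v$ on the discs, we get
$$\|\nabla^2v\|^2\le\frac C{\eta L}+\frac{C\sqrt\eta}\eta\le\frac C{\eta L}.$$

**Step 4: stretching.** By (2) and (13), $\mu_v-\bar\mu=\sum_i\nu_i$, where $\nu_i+\sigma_i\delta_{a_i}$ is the image of Lebesgue measure on $Q_i$ under $a_i+\nabla\beta_i$. Since $|Q_i|=\sigma_i$, the Fourier transform of $\nu_i$ satisfies
$$|\hat\nu_i(\xi)|=\Big|\int_{Q_i}\big(e^{-\mathrm i\,\xi\cdot\nabla\beta_i}-1\big)\,dp\Big|.$$
We claim that
$$|\hat\nu_i(\xi)|\le C\min(1,\tau),\qquad\text{where }\tau=\eta(1+|\xi|). \tag{16}$$

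Only the case $\tau\le1$ needs proof. Let $\psi=\min\big(1,(q_i/\tau-1)_+\big)$. For real $z$,
$$|e^{-\mathrm iz}-1+\mathrm i\psi z|\le2(1-\psi)+\psi z^2.$$
With (15), this gives
$$|\hat\nu_i(\xi)|\le2\,|\{0\le q_i\le2\tau\}|+C\tau^2\int_{\{q_i\ge\tau\}}q_i^{-2}\,dp+|\xi|\,\Big|\int\psi\,\nabla\beta_i\,dp\Big|.$$
By (12) and a dyadic decomposition, the first two terms are at most $C\tau$.

For the third term, put $k=\eta\log(1/\tau)$. The gradient $\nabla\psi$ is supported in $\{\tau\le q_i\le2\tau\}$. There $\beta_i-k\omega_i=O(\eta)$ by (15), since $\tau\geq\eta$. Also $\int|\nabla\psi|\le C$ by (12). Integrating by parts and using (9) and (12),
$$\int\psi\,\nabla\beta_i=-\int(\beta_i-k\omega_i)\,\nabla\psi+k\int(\psi-\mathbf 1_{P_i})\,\nabla\omega_i=O\big(\eta+k(\tau+\varepsilon)\big).$$
This is $O(\eta)$, because $\tau\log(1/\tau)\le1$ and $\varepsilon L\le1$. So (16) holds.

Finally, $\|\phi\|_{W^{2,2}}\le C\|\nabla^2\phi\|$ for $\phi\in C_c^\infty(\Omega)$. Plancherel's theorem and (16) therefore give
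$$\delta(v)^2\le C\int_{\mathbb R^2}\frac{\min\big(1,\ \eta^2(1+|\xi|)^2\big)}{(1+|\xi|)^4}\,d\xi\le C\eta^2L.$$
This proves (11), and with it Theorem 2. ∎

## References

[AHA] F. Aurenhammer, F. Hoffmann, B. Aronov, *Minkowski-type theorems and least-squares clustering*, Algorithmica 20 (1998), 61–76.

[F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017.

[GO] P. Gladbach, H. Olbermann, *Connecting disclinations by ridges*, arXiv:2405.10097 (2024).

[KK] B. Kirchheim, J. Kristensen, *Differentiability of convex envelopes*, C. R. Acad. Sci. Paris Sér. I Math. 333 (2001), 725–728.

[M] C. Mooney, *Solutions to the Monge–Ampère equation with polyhedral and Y-shaped singularities*, arXiv:2004.06696 (2020).

[O] H. Olbermann, *On a boundary value problem for conically deformed thin elastic sheets*, arXiv:1710.01707 (2017).
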